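\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\runin}[1]{\medskip\noindent\textit{#1}\ }

\title{Transportation inequalities for Gibbs measures:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the transportation inequality of Ma, Shen, Wang and Wu
for the continuum Gibbs measure under Dobrushin's condition $D<1$. The proof
compares the Gibbs measure with its exponential tilts, by an induction on the
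number of points. It uses no discretization, martingale or Markov process, and
it improves the inequality by the factor $1/(1-D)$.
\end{abstract}

\section{Introduction}\label{sec1}

\runin{Transportation inequality $W_1H$.}
Consider two probability measures $\mu,\nu$ on a Polish space $\mathcal X$, and
a lower semi-continuous metric $\rho$ on $\mathcal X$. Their Wasserstein distance
$W_1(\nu,\mu)$ is the infimum of $\int\rho\,\dd\pi$ over the couplings $\pi$ of
$\nu$ and $\mu$. The relative entropy $H(\nu|\mu)$ is $\nu(\log(\dd\nu/\dd\mu))$
if $\nu\ll\mu$, and $+\infty$ otherwise; here $\nu(F):=\int F\,\dd\nu$. A
$W_1H$-inequality for $\mu$ is a bound $\alpha(W_1(\nu,\mu))\le H(\nu|\mu)$ valid
for every $\nu$. We are concerned with the Poissonian deviation functions
$\alpha=h_c$, $c>0$, where
\[
h_c(t):=c\,h(t/c),\qquad h(t):=(1+t)\log(1+t)-t,\qquad t\ge0,
\]
and $h_c(+\infty):=+\infty$.

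Two classical facts relate such a bound to Lipschitz functions. The first is the
Kantorovich--Rubinstein duality (\cite{Villani}, Theorem 1.14),
\begin{equation}\label{KR}
W_1(\nu,\mu)=\sup\{\nu(F)-\mu(F):\ F \text{ bounded, measurable and
$1$-Lipschitz for }\rho\}.
\end{equation}
The second is a consequence of Jensen's inequality: for bounded measurable $G$,
\begin{equation}\label{ent}
\nu(G)\le H(\nu|\mu)+\log\mu(\e^{G}).
\end{equation}

\runin{Objective and organization.}
Let $P^\phi$ be the Gibbs measure on the configurations of a compact set
$E\subset\R^d$, with activity $z$, a non-negative pair potential $\phi$ and an
arbitrary boundary condition (see Section~\ref{sec4}). Take for $\rho$ the total
variation distance between configurations. The main theorem of Ma, Shen, Wang and
Wu (\cite{MSWW}, Theorem 4.1) asserts that if
$D:=z\int_{\R^d}(1-\e^{-\phi(y)})\,\dd y<1$, then
\begin{equation}\label{old}
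h_{z|E|}\bigl((1-D)W_1(Q,P^\phi)\bigr)\le H(Q|P^\phi)
\qquad\text{for every probability measure }Q.
\end{equation}
Their proof starts from the Poisson case, which rests on the modified logarithmic
Sobolev inequality of \cite{Wu00}. It passes to mixtures of Poisson laws, then to
a lattice system by a martingale argument and a Dobrushin estimate taken from
\cite{Wu06}, and it reaches $P^\phi$ through three successive approximations.

Our aim is to prove (\ref{old}) directly, with $(1-D)H(Q|P^\phi)$ on the
right-hand side (Theorem~\ref{main}). The idea is the following. Tilting $P^\phi$
by $\e^{\lambda F}$, with $F$ $1$-Lipschitz, changes its Papangelou intensity by
at most $\e^\lambda-1$. A change of this size moves the measure by at most
$z|E|(\e^\lambda-1)/(1-D)$ in $W_1$. This bounds the derivative of
$\log P^\phi(\e^{\lambda F})$, and it remains to integrate in $\lambda$. The only
results quoted in the proof are (\ref{KR}), (\ref{ent}) and Mecke's formula
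(\ref{mecke}).

As an illustration, for measurable $f:E\to[-M,M]$ and $F(\omega)=\omega(f)/|E|$
we obtain (Remark~\ref{remconc})
\begin{equation}\label{conc}
P^\phi\bigl(F>P^\phi(F)+t\bigr)\le
\exp\biggl(-\frac{|E|\,t}{2M}\log\Bigl(1+\frac{(1-D)t}{zM}\Bigr)\biggr),
\qquad t>0.
\end{equation}
The exponent in \cite{MSWW}, (1.4), is this one multiplied by $1-D$.

Both halves of the argument have precedents. Comparing two laws through their
birth rates is the generator approach to Stein's method. For point processes, see
Barbour and Brown \cite{BB}, Schuhmacher and Stucki \cite{SS} (Gibbs target, total
variation between laws) and Decreusefond and Vasseur \cite{DV} (Poisson target,
$W_1$). For $W_1$ bounds on contracting chains in discrete spaces, see Fathi and
Shu \cite{FS}, Bresler and Nagaraj \cite{BN} and Reinert and Ross \cite{RR}.
Closest to our setting, Ma, Wang and Wu \cite{MWW} used the Lipschitzian spectral
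gap of the Glauber dynamics to prove transportation-\emph{information}
inequalities for $P^\phi$. Our comparison inequality (Proposition~\ref{comp}) is a
variant of these results, and we do not claim its principle as new. Bounding the
derivative of a log-Laplace transform goes back to Herbst. It was combined with
covariance identities on the Poisson space by Houdr\'e and Privault \cite{HP},
with Stein's method by Chatterjee \cite{Cha}, and with transportation-information
inequalities in \cite{GLWW}. The final step, from the Laplace transform to $W_1H$,
is that of \cite{BG,GL}. What this note adds is a proof of the comparison
inequality that does not construct the dynamics, and the observation that applying
it to the tilts gives (\ref{old}) with a better constant.

Under Dobrushin-type conditions one also has a modified logarithmic Sobolev
inequality \cite{DPP} and a Talagrand inequality for a different, non-local,
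distance \cite{EHS}. Neither is used here. The usual Herbst argument applied to
the former loses a factor $2$ in the variance term when $\phi=0$, and so does not
recover (\ref{old}).

Section~\ref{sec2} contains two lemmas on the configuration space,
Section~\ref{sec3} the comparison inequality, and Section~\ref{sec4} the theorem.

\section{Point processes}\label{sec2}

\runin{Poisson space.}
Fix a compact metric space $E$ and a Borel measure $m$ on $E$ with total mass
$\kappa:=m(E)\in(0,+\infty)$. Let $\Omega$ be the set of finite sums
$\omega=\sum_{i=1}^n\delta_{x_i}$, $n\ge0$, $x_i\in E$. It is Polish for the weak
topology. The total variation distance
\[
\rho(\omega,\omega'):=|\omega-\omega'|(E)
=\sup\{\omega(f)-\omega'(f):\ f\in C(E),\ |f|\le1\}
\]
is a supremum of continuous functions, so (\ref{KR}) applies to it. We write $P^0$
for the law of the Poisson process with intensity measure $m$. Mecke's formula
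(\cite{LP}, Chapter 4) states that, for bounded measurable $u$ on $E\times\Omega$,
\begin{equation}\label{mecke}
\int_\Omega\int_E u(x,\omega-\delta_x)\,\omega(\dd x)\,P^0(\dd\omega)
=\int_\Omega\int_E u(x,\omega)\,m(\dd x)\,P^0(\dd\omega).
\end{equation}

\runin{The operators $D_x$ and $N$.}
For measurable $g:\Omega\to\R$, put
\[
D_xg(\omega):=g(\omega+\delta_x)-g(\omega),\qquad
Ng(\omega):=\int_E\bigl[g(\omega)-g(\omega-\delta_x)\bigr]\,\omega(\dd x),
\]
and $\|g\|:=\sup_{x,\omega}|D_xg(\omega)|$. One can go from $\omega$ to $\omega'$
by $\rho(\omega,\omega')$ insertions and deletions of single points, so $\|g\|$ is
the Lipschitz constant of $g$. If it is finite, then $g$ and $Ng$ grow at most
linearly in $\omega(E)$. They are therefore integrable for every measure with a
bounded density with respect to $P^0$.

\begin{definition}\label{def}
Let $q:E\times\Omega\to[0,+\infty)$ be bounded and measurable. We say that a
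probability measure $Q$ has \emph{Papangelou intensity} $q$ if $Q=fP^0$ for a
bounded density $f$ such that $f(\omega+\delta_x)=q(x,\omega)f(\omega)$ for all
$x$ and $\omega$.
\end{definition}

The first lemma is a case of the Georgii--Nguyen--Zessin equation.

\begin{lem}\label{ibp}
If $Q$ has Papangelou intensity $q$ and $\|g\|<+\infty$, then
\[
Q(Ng)=\int_\Omega\int_E q(x,\omega)D_xg(\omega)\,m(\dd x)\,Q(\dd\omega).
\]
\end{lem}

\begin{proof}
Take $u(x,\omega)=f(\omega+\delta_x)D_xg(\omega)$ in (\ref{mecke}).
\end{proof}

The second expresses the familiar commutation rule $D_yN=(N+1)D_y$.

\begin{lem}\label{res}
If $\|F\|\le1$, there is a measurable $g$ with $\kappa g+Ng=F$ and
$\|g\|\le1/(\kappa+1)$.
\end{lem}

\begin{proof}
With $n=\omega(E)$, the equation reads
\[
(\kappa+n)\,g(\omega)=F(\omega)+\int_E g(\omega-\delta_x)\,\omega(\dd x),
\]
and this defines a measurable $g$ by recursion on $n\ge0$. Subtracting the
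equation at $\omega$ from the equation at $\omega+\delta_y$, we find
\[
(\kappa+n+1)\,D_yg(\omega)=D_yF(\omega)
+\int_E D_yg(\omega-\delta_x)\,\omega(\dd x).
\]
The integral is absent for $n=0$. By induction on $n$, the right-hand side is at
most $1+n/(\kappa+1)=(\kappa+n+1)/(\kappa+1)$ in absolute value, whence
$|D_yg(\omega)|\le1/(\kappa+1)$.
\end{proof}

\section{A comparison inequality}\label{sec3}

\runin{The Dobrushin condition.}
In this section $P$ is a probability measure with a Papangelou intensity $r$ such
that, for some constant $D<1$,
\begin{equation}\label{dob}
0\le r\le1,\qquad
\int_E|r(x,\omega+\delta_y)-r(x,\omega)|\,m(\dd x)\le D
\quad\text{for all }y\in E,\ \omega\in\Omega.
\end{equation}

\begin{prop}\label{comp}
If $Q$ has Papangelou intensity $q$, then
\[
(1-D)\,W_1(Q,P)\le\varepsilon:=
\int_\Omega\int_E|q(x,\omega)-r(x,\omega)|\,m(\dd x)\,Q(\dd\omega).
\]
\end{prop}

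\begin{proof}
The distance $W:=W_1(Q,P)$ is finite, because $\omega(E)$ is integrable under $P$
and $Q$. Let $F$ be bounded with $\|F\|\le1$, take $g$ from Lemma~\ref{res}, and
set
\[
G(\omega):=\int_E\bigl[g(\omega)+r(x,\omega)D_xg(\omega)\bigr]\,m(\dd x).
\]
Fix $y$ and $\omega$, and abbreviate $r=r(x,\omega)$,
$r'=r(x,\omega+\delta_y)$. Since
$D_xg(\omega+\delta_y)=D_xg(\omega)+D_yg(\omega+\delta_x)-D_yg(\omega)$,
\[
D_yG(\omega)=\int_E\bigl[(1-r')\,D_yg(\omega)+r'\,D_yg(\omega+\delta_x)
+(r'-r)\,D_xg(\omega)\bigr]\,m(\dd x).
\]
The first two terms form a convex combination, so (\ref{dob}) gives
\[
\|G\|\le(\kappa+D)\|g\|\le\frac{\kappa+D}{\kappa+1}.
\]
Now integrate $F=\kappa g+Ng$ against $P$ and against $Q$. By Lemma~\ref{ibp},
\[
P(F)=P(G),\qquad
Q(F)=Q(G)+\int_\Omega\int_E(q-r)\,D_xg\,\dd m\,\dd Q .
\]
Integrating $G(\omega)-G(\omega')\le\|G\|\rho(\omega,\omega')$ against couplings
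shows that $Q(G)-P(G)\le\|G\|W$. Hence
\[
Q(F)-P(F)\le\frac{(\kappa+D)W+\varepsilon}{\kappa+1}.
\]
Taking the supremum over $F$, we get $(\kappa+1)W\le(\kappa+D)W+\varepsilon$ from
(\ref{KR}). This is the claim.
\end{proof}

\begin{remark}
The map $F\mapsto G$ is a Markov operator which preserves $P$: it is the Glauber
dynamics observed from one attempted birth to the next. This explains the choice
of $g$, but plays no part in the proof.
\end{remark}

\section{$W_1H$-inequality for the continuum Gibbs measure}\label{sec4}

Let $E\subset\R^d$ be compact with Lebesgue measure $|E|>0$, let $z>0$, and take
$m(\dd x)=z\,\dd x$, so that $\kappa=z|E|$. Let $\phi:\R^d\to[0,+\infty]$ be
measurable and even, and let $(y_k)$ be a finite or countable family of points
outside $E$. The Gibbs measure is $P^\phi=pP^0$, where for
$\omega=\sum_{i=1}^n\delta_{x_i}$,
\[
p(\omega):=\frac1Z\exp\Bigl(-\sum_{i<j}\phi(x_i-x_j)
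-\sum_{i,k}\phi(x_i-y_k)\Bigr).
\]
Here $\e^{-\infty}=0$ and $Z$ is the normalizing constant. The empty configuration
alone contributes $\e^{-\kappa}$ to $Z$, so $p$ is bounded.

\begin{theorem}\label{main}
Suppose that $D:=z\int_{\R^d}(1-\e^{-\phi(y)})\,\dd y<1$. Then, for every
probability measure $Q$ on $\Omega$,
\begin{equation}\label{new}
h_{z|E|}\bigl((1-D)W_1(Q,P^\phi)\bigr)\le(1-D)\,H(Q|P^\phi).
\end{equation}
In particular, (\ref{old}) holds.
\end{theorem}

\begin{proof}
The measure $P:=P^\phi$ has Papangelou intensity
\[
r(x,\omega)=\exp\Bigl(-\int_E\phi(x-y)\,\omega(\dd y)-\sum_k\phi(x-y_k)\Bigr)
\in[0,1].
\]
As $r(x,\omega+\delta_y)=\e^{-\phi(x-y)}r(x,\omega)$, condition (\ref{dob}) holds.
Put $c:=\kappa/(1-D)$.

\smallskip
\textit{Step 1. The Laplace transform.}
Let $F$ be bounded with $\|F\|\le1$. For $\lambda\ge0$, the tilted measure
$P_\lambda:=\e^{\lambda F}P/P(\e^{\lambda F})$ has Papangelou intensity
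$r\,\e^{\lambda D_xF}$, which differs from $r$ by at most $\e^\lambda-1$. By
Proposition~\ref{comp},
\[
\frac{\dd}{\dd\lambda}\log P\bigl(\e^{\lambda(F-P(F))}\bigr)
=P_\lambda(F)-P(F)\le W_1(P_\lambda,P)\le c\,(\e^\lambda-1).
\]
Integrating from $0$, we obtain
\begin{equation}\label{lap}
\log P\bigl(\e^{\lambda(F-P(F))}\bigr)\le c\,(\e^\lambda-1-\lambda),
\qquad\lambda\ge0.
\end{equation}

\textit{Step 2. Duality.}
Apply (\ref{ent}) to $\lambda(F-P(F))$, use (\ref{lap}), and take the supremum
over $F$. With $W:=W_1(Q,P)$, (\ref{KR}) gives
\[
\lambda W-c\,(\e^\lambda-1-\lambda)\le H(Q|P),\qquad\lambda>0.
\]
The supremum of the left-hand side over $\lambda>0$ is $h_c(W)$, also when $W=0$
or $W=+\infty$. Since $h_c(W)=h_\kappa((1-D)W)/(1-D)$, this is (\ref{new}).
\end{proof}

\begin{remark}\label{remconc}
By truncation and Fatou's lemma, (\ref{lap}) holds for every $F$ with $\|F\|\le1$,
bounded or not. Chebyshev's inequality then yields $P(F>P(F)+s)\le\e^{-h_c(s)}$
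for $s>0$. To get (\ref{conc}), apply this to $\omega(f)/M$ with $s=|E|t/M$, and
use $h(u)\ge(u/2)\log(1+u)$.
\end{remark}

\begin{remark}
Steps 1 and 2 use nothing about $P$ except (\ref{dob}). They prove
$h_{\kappa/(1-D)}(W_1(Q,P))\le H(Q|P)$ in the whole setting of Section~\ref{sec3}.
For example, take $E=\{1,\dots,n\}$ and $m(\{i\})=a_i>0$, so that
$\Omega=\mathbb N^n$ with the $\ell^1$ distance. Let $P$ have density proportional
to $\exp(-\sum_{i<j}\gamma_{ij}\omega_i\omega_j)$ with respect to $P^0$, where
$\gamma_{ij}=\gamma_{ji}\in[0,+\infty]$, $\gamma_{ii}=0$ and $0\cdot\infty=0$. Then
$r(i,\omega)=\exp(-\sum_j\gamma_{ij}\omega_j)$, and (\ref{dob}) holds as soon as
$D:=\max_j\sum_ia_i(1-\e^{-\gamma_{ij}})<1$. We recover the discrete inequality of
\cite{MSWW}, Theorem 3.3, with $\sum_ia_i$ in place of $\sum_i(a_i+a_i^2/4)$ and
with the same gain of a factor $1/(1-D)$.
\end{remark}

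\end{document}
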